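\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tww}{\mathrm{tww}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\step}[1]{\medskip\noindent{\bf\textsf{Step #1.}}}
\newcommand{\case}[1]{\medskip\noindent{\bf\textsf{Case #1.}}}

\title{\bf\Large On Order and Twin-width of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twin-width of a graph is the least $d$ for which its vertices can be merged, two parts at a time, so that every part is always complete or anticomplete to all but at most $d$ other parts. Ahn, Hendrey, Kim, and Oum proved that a graph of order $n$ has twin-width at most $n/2+O(\sqrt{n\ln n})$ and that Paley graphs have twin-width $(n-1)/2$. It has been open whether the value $n/2$ can be reached. We prove that it cannot be reached when $n$ is sufficiently large: the twin-width is then at most $(n-1)/2$, with equality precisely for conference graphs. We also determine the difference between $n/2$ and the twin-width, up to an absolute constant factor, for every graph of large order $n$.

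\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C35, 05C50, 05D40, 05E30.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V(G)$. Its {\sl order} is $|V(G)|$. Two disjoint non-empty sets of vertices are {\sl homogeneous} to each other if either all or none of the possible edges between them are present. In a partition of $V(G)$, the {\sl red degree} of a part is the number of other parts which are not homogeneous to it, and the {\sl width} of the partition is the largest red degree. A {\sl contraction} replaces two parts by their union. We call a partition {\sl $d$-contractible} if it can be turned into $\{V(G)\}$ by contractions so that all the partitions which occur, the first one included, have width at most $d$. The {\sl twin-width} $\tww(G)$ is the least $d$ for which the partition into singletons is $d$-contractible.

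Twin-width was introduced by Bonnet, Kim, Thomass\'e, and Watrigant \cite{bktw}. They showed that it is bounded on many familiar classes of graphs, and that first-order model checking is fixed-parameter tractable once a sequence of contractions of bounded width is given. The largest twin-width of a graph of given order was investigated by Ahn, Hendrey, Kim, and Oum \cite{ahko}. They proved that every graph $G$ of order $n$ satisfies
\begin{equation}\label{old}
\tww(G)<\tfrac12\big(n+\sqrt{n\ln n}+\sqrt n+2\ln n\big),
\end{equation}
and we know of no better general bound. In the other direction, recall that a {\sl conference graph} is a strongly regular graph with parameters $\big(n,\frac{n-1}{2},\frac{n-5}{4},\frac{n-1}{4}\big)$. It is shown in \cite{ahko} that conference graphs have twin-width at least $(n-1)/2$ and that equality holds for Paley graphs. This left the following problem open; see also \cite{achko}.

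\begin{prob}\label{problem}
Is the twin-width of every graph of order $n$ less than $n/2$?
\end{prob}

We answer Problem \ref{problem} in the affirmative for all sufficiently large $n$, and we find the extremal graphs. More precisely, there is a constant $n_0$ such that a graph of order $n\geqslant n_0$ has twin-width exactly $(n-1)/2$ if it is a conference graph, and at most $n/2-1$ otherwise. In particular, the right side of (\ref{old}) can be replaced by $n/2+O(1)$ for all $n$. Our constant $n_0$ is very large, and we do not decide Problem \ref{problem} for the finitely many orders below it. The proof also shows that, for $n\geqslant n_0$, the difference $n/2-\tww(G)$ is determined up to a constant factor by the symmetric differences of neighborhoods in the induced subgraphs of $G$.

Our starting point is an idea from the study of order and rank, due to Kotlov and Lov\'asz \cite{kl} and developed by Ghorbani, Mohammadian, and Tayfeh-Rezaie \cite{gmt}. If no two vertices have nearly the same neighbors, then the rows of the $\pm1$ adjacency matrix form a spherical code, and bounds such as Rankin's \cite{ran} apply. We observe that a code of this kind survives contractions: after some disjoint pairs of vertices have been merged, the red degree of a further pair is still given by an inner product. The merged pairs give the vectors a common direction, and this forces red degrees below $n/2$. The plan of pairing the vertices and merging the pairs in a random order comes from \cite{ahko}. We remove its error term by choosing the pairs so that the random process has a favorable drift.

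Several related results are known. Ahn, Chakraborti, Hendrey, Kim, and Oum \cite{achko} proved that the random graph $G(n,1/2)$ has twin-width $n/2-(1/2+o(1))\sqrt{3n\ln n}$ with high probability. Schidler and Szeider \cite{ss} computed the twin-width of many small graphs, and Heinrich, Ihringer, Ra{\ss}mann, and Volk \cite{hirv} studied the twin-width of strongly regular graphs. Berg\'e, Bonnet, and D\'epr\'es \cite{bbd} showed that computing twin-width is NP-hard.

\section{Notation and Preliminaries}

Throughout, $G$ is a graph of order $n\geqslant2$ and $V=V(G)$. Let $A=(a_{xy})$ be the matrix with zero diagonal in which $a_{xy}=1$ for adjacent vertices and $a_{xy}=-1$ for distinct non-adjacent vertices. Its row indexed by $x$ is $a_x$, and its spectral norm is $\|A\|$. We identify a vertex with the corresponding singleton.

A {\sl pair} is any $2$-subset of $V$. For a pair $p=\{u,v\}$, let $\Delta_G(p)$, or simply $\Delta(p)$, be the set of vertices outside $p$ which are adjacent to exactly one of $u$ and $v$. Following \cite{aal}, we let $\sd(G)$ be the maximum of $\min_p|\Delta_H(p)|$ over the induced subgraphs $H$ of $G$ with at least two vertices. The first contraction in $H$ creates a pair $p$ of red degree $|\Delta_H(p)|$, and twin-width does not increase on passing to an induced subgraph \cite{bktw}. Hence
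\begin{equation}\label{lower}
\sd(G)\leqslant\tww(G).
\end{equation}

A {\sl pairing} is a set $M$ of disjoint pairs. We write $S(M)$ for the set of vertices not covered by $M$, and $\mathcal P(M)$ for the partition into the pairs of $M$ and the singletons of $S(M)$. Let $p$ be a pair with $p\in M$ or $p\subseteq S(M)$, and let $\rho$ be its red degree in $\mathcal P(M\cup\{p\})$. The {\sl margin} of $p$ is
$$\mu_M(p)=\frac n2-1-\rho.$$
Every margin is an integer multiple of $1/2$. We omit the subscript when $M$ is empty, so that
\begin{equation}\label{mu}
\mu(\{u,v\})=\frac n2-1-|\Delta(\{u,v\})|=\frac12\langle a_u,a_v\rangle.
\end{equation}
Any two singletons are homogeneous. Thus, in any partition, the red degree of a singleton is at most the number of parts which are not singletons.

\begin{lem}\label{margin}
Let $M$ be a pairing, and let $p=\{u,v\}$ satisfy $p\in M$ or $p\subseteq S(M)$.
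\begin{itemize}
\item[{\rm (i)}] If $h$ pairs of $M\setminus\{p\}$ are homogeneous to $p$, then
$\mu_M(p)=h+\frac12\sum_{w\in S(M)}a_{uw}a_{vw}$.
\item[{\rm (ii)}] We have $\mu_M(p)=\mu(p)+\sum_{q\in M\setminus\{p\}}\delta(p,q)$, where $\delta(p,q)\in\{-1,0,1\}$ does not depend on $M$, and $\delta(p,q)=1$ whenever $q\subseteq\Delta(p)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that, apart from $p$, the partition $\mathcal P(M\cup\{p\})$ has $m$ pairs and $s$ singletons, and that $d$ of the singletons lie in $\Delta(p)$. Then $n/2-1=m+s/2$ and the red degree of $p$ is $m-h+d$. So $\mu_M(p)=h+(s-2d)/2$, which is (i). For (ii), consider the effect of merging the two vertices of $q$. If $q$ is homogeneous to $p$, then the red degree of $p$ does not change, and we put $\delta(p,q)=0$. Otherwise, it decreases by $\delta(p,q)=|q\cap\Delta(p)|-1$.
\end{proof}

\begin{lem}\label{hoef} {\rm\cite{hoe}}
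Let $Y$ be a sum of $t\geqslant1$ random variables with values in an interval of length $\ell$. Suppose that they are independent, or that they are drawn uniformly without replacement from a finite list. Then, for every $z>0$,
$$\Pr(Y\leqslant\mathbb EY-z)\leqslant\exp\left(-\frac{2z^2}{t\ell^2}\right).$$
\end{lem}

The next lemma is an instance of the usual counting argument for quasi-random graphs \cite{cgw}. By Lemma \ref{margin}\,(ii), each of the pairs which it provides raises the margins of all the others.

\begin{lem}\label{count}
Let $\gamma>0$, and let $\ell$ be a positive integer with $\gamma^\ell n>4^{\ell^2}(\|A\|+2\ell^2)$. Then every set $\mathcal F$ of at least $\gamma n^2$ pairs contains disjoint pairs $p_1,\ldots,p_\ell$ such that $p_j\subseteq\Delta(p_i)$ for all $i\neq j$.
\end{lem}

\begin{proof}
Let $F(x,y)$ be $1$ if $\{x,y\}\in\mathcal F$ and $0$ otherwise. Choose $x_1,y_1,\ldots,x_\ell,y_\ell\in V$ uniformly and independently, and put
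$$Z=\prod_iF(x_i,y_i)\prod_{i<j}(1+a_{x_ix_j})(1+a_{y_iy_j})(1-a_{x_iy_j})(1-a_{y_ix_j}).$$
Then $0\leqslant Z\leqslant4^{\ell^2}$, and expanding the second product writes $Z$ as a sum of at most $4^{\ell^2}$ terms. The term $\prod_iF(x_i,y_i)$ has expectation at least $\gamma^\ell$. Each of the other terms has a factor $a_{st}$, where $s$ and $t$ are two of the variables, and has no further factor involving both $s$ and $t$. When the remaining variables are fixed, such a term has the form $f(s)a_{st}g(t)$ with $|f|,|g|\leqslant1$. So its expectation is at most $\|A\|/n$ in absolute value. Two of the variables coincide with probability at most $2\ell^2/n$. The hypothesis therefore gives an outcome with $Z>0$ in which all $2\ell$ vertices are distinct, and we take $p_i=\{x_i,y_i\}$.
\end{proof}

\section{Spherical codes}

The aim of this section is the following lemma, which supplies almost all of the pairs that we shall merge.

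\begin{lem}\label{six}
For all $\beta\in(0,1]$ and $K\geqslant1$, there is a constant $C(\beta,K)$ with the following property. Let $M$ be a pairing of size $m\geqslant1$, and let $T\subseteq S(M)$ satisfy $|T|\geqslant C(\beta,K)\,n/m$. Suppose that $\mu(p)\leqslant Km$ for every pair $p\subseteq T$, and that every vertex of $T$ is homogeneous to at least $\beta m$ pairs of $M$. Then $T$ has a $6$-subset in which every pair $p$ satisfies $\mu_M(p)\geqslant\beta^2m/4$.
\end{lem}

Rankin's bound for codes with obtuse angles \cite{ran} rests on the fact that the sum of the vectors has non-negative squared length. When the inner products are also bounded above, this argument can be iterated.

\begin{lem}\label{code}
Let $\ell$ be a positive integer, $0<\varepsilon\leqslant1$, and $0<B\leqslant R$. Let $z_1,\ldots,z_N$ be vectors of a Euclidean space with $\|z_i\|^2\leqslant R$ and $\langle z_i,z_j\rangle\leqslant B$ for $i\neq j$. If $N\geqslant(4/\varepsilon)^{\ell-1}R/B$, then there are $\ell$ indices such that $\langle z_i,z_j\rangle\geqslant-\varepsilon B$ for any two of them.
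\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. Let $\ell\geqslant2$. As $\|\sum_jz_j\|^2\geqslant0$, there is an index $i$ with $\sum_j\langle z_i,z_j\rangle\geqslant0$. Let $J$ be the set of all $j\neq i$ with $\langle z_i,z_j\rangle\geqslant-\varepsilon B$. Then
$$0\leqslant R+|J|B-(N-1-|J|)\varepsilon B,$$
and so $2|J|\geqslant\varepsilon N-2R/B\geqslant\varepsilon N/2$. We apply the induction hypothesis to $J$ and add $i$ to the resulting $\ell-1$ indices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{six}]
To each $x\in T$ we assign a vector $\varphi_x$ whose coordinates are indexed by $S(M)\cup(M\times\{-1,1\})$. The coordinate at $w\in S(M)$ is $a_{xw}/\sqrt2$. The coordinate at $(q,\sigma)$ is $1$ if $a_{xw}=\sigma$ for both $w\in q$, and is $0$ otherwise. Then $\|\varphi_x\|^2\leqslant n/2$, and Lemma \ref{margin}\,(i) gives
$$\langle\varphi_x,\varphi_y\rangle=\mu_M(\{x,y\})$$
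for distinct $x,y\in T$. Let $e$ be the unit vector which is $0$ on $S(M)$ and $1/\sqrt{2m}$ elsewhere. By the hypothesis, $\langle\varphi_x,e\rangle\geqslant\beta\sqrt{m/2}$. Hence the vectors $z_x=\varphi_x-\langle\varphi_x,e\rangle e$ satisfy
\begin{equation}\label{proj}
\langle z_x,z_y\rangle+\frac{\beta^2m}{2}\leqslant\mu_M(\{x,y\})\leqslant(K+1)m,
\end{equation}
where the second inequality comes from Lemma \ref{margin}\,(ii). Put $B=(K+1)m$, $R=(K+1)n$, $\varepsilon=\beta^2/(4K+4)$, and $C(\beta,K)=(4/\varepsilon)^5$. Lemma \ref{code} yields six vertices of $T$ any two of which satisfy $\langle z_x,z_y\rangle\geqslant-\beta^2m/4$. The assertion now follows from (\ref{proj}).
\end{proof}

We also need the exact form of Rankin's argument for the rows of $A$. For every $U\subseteq V$, expanding $\|\sum_{x\in U}a_x\|^2$ by means of (\ref{mu}) gives
\begin{equation}\label{sum}
\sum_{w\in V}\Big(\sum_{x\in U}a_{xw}\Big)^2=|U|(n-|U|)+4\sum_{p\subseteq U}\Big(\mu(p)+\frac12\Big),
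\end{equation}
where $p$ runs over pairs. The role of conference graphs, which was noticed in \cite{ahko}, can be read off from this identity.

\begin{lem}\label{conf}
If $G$ is a conference graph, then $\mu(p)=-1/2$ for every pair $p$. Otherwise, $\mu(p)\geqslant0$ for some pair $p$.
\end{lem}

\begin{proof}
In an $(n-1)/2$-regular graph, the equality $|\Delta(\{u,v\})|=(n-1)/2$ says that $u$ and $v$ have $(n-5)/4$ common neighbors if they are adjacent, and $(n-1)/4$ if they are not. So $G$ is a conference graph if and only if all row sums of $A$ vanish and $\mu(p)=-1/2$ for all $p$. If $\mu(p)\leqslant-1/2$ for all $p$, then both conditions follow from (\ref{sum}) with $U=V$.
\end{proof}

\section{Main Results}

We first show that a short sequence of contractions with good margins can be completed.

\begin{thm}\label{extend}
There is an integer $m_0\geqslant10^7$ with the following property. Let $M$ be a pairing of size $m$, where $m_0\leqslant m\leqslant10^{-6}n$, and suppose that
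\begin{itemize}
\item[{\rm (i)}] $\mu_M(p)\geqslant m/2$ for every $p\in M$;
\item[{\rm (ii)}] there is a set $X$ of at most $2m$ vertices such that $\mu(p)\leqslant10^7m$ for every pair $p$ disjoint from $X$.
\end{itemize}
Then $\mathcal P(M)$ is $(n/2-10^{-7}m)$-contractible.
\end{thm}

\begin{proof}
Put $K=10^7$, $\eta=10^{-5}$, and $b=10^{-7}m$. We take $m_0$, and hence also $n$, large enough for the estimates below. The proof has five steps.

\step{1} There is a pairing $M_1\supseteq M$ of size $m_1\leqslant m+m/200$ with the following two properties. First, $\mu_{M'}(p)\geqslant m/100$ whenever $M\subseteq M'\subseteq M_1$ and $p\in M'$. Second, all but at most $\eta n/2$ vertices of $S(M_1)$ lie outside $X$ and are homogeneous to at least $m_1/1000$ pairs of $M_1$.

By (i), each pair of $M$ has red degree at most $n/2$ in $\mathcal P(M)$. So it is homogeneous to at least $n/2-4m\geqslant0.49n$ vertices of $S(M)\setminus X$. By double counting, at least $0.24n$ vertices of $S(M)\setminus X$ are homogeneous to at least $m/4$ pairs of $M$. Let $g=\lfloor m/200\rfloor$. Since $0.24n-3g\geqslant C(1/4,K)\,n/m$, repeated use of Lemma \ref{six} gives $g$ disjoint triples in $S(M)$ such that $\mu_M(p)\geqslant m/64$ for every pair $p$ inside a triple.

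Choose one pair from each triple, uniformly and independently, and add these pairs to $M$ to obtain $M_1$. The first property follows from Lemma \ref{margin}\,(ii), as $m/64-g\geqslant m/100$. A vertex $x$ outside the triples is homogeneous to at least one of the three pairs of each triple. By Lemma \ref{hoef}, the probability that $x$ is homogeneous to fewer than $g/4$ chosen pairs is at most $e^{-g/72}\leqslant\eta/10$. Fix an outcome in which this happens for at most $\eta n/10$ vertices. Since $g/4\geqslant m_1/1000$ and $|X|+g+\eta n/10\leqslant\eta n/2$, the second property holds.

\step{2} The set $S(M_1)$ can be partitioned into $6$-sets, called {\sl blocks}, and a set $L$ with $\eta n-6<|L|\leqslant\eta n$, so that $\mu_{M_1}(p)\geqslant2b$ for every pair $p$ inside a block.

We remove blocks one at a time. As long as more than $\eta n$ vertices remain, Step 1 shows that at least $\eta n/2\geqslant C(10^{-3},K)\,n/m_1$ of them lie outside $X$ and are homogeneous to at least $m_1/1000$ pairs of $M_1$. Lemma \ref{six} then gives another block, because $10^{-6}m_1/4\geqslant2b$. We stop as soon as at most $\eta n$ vertices remain.

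\step{3} Each block can be split into three pairs so that, if $N$ is the set of all these pairs and $M_2=M_1\cup N$, then every $p\in M_2$ is homogeneous to at least $n/40$ pairs of $N\setminus\{p\}$.

Split the blocks uniformly and independently at random. Fix a pair $p$ which belongs to $M_1$ or lies inside a block. Since $\mu_{M_1}(p)>0$, at most $n/2$ vertices of $S(M_1)$ lie in $\Delta(p)$. Hence the blocks disjoint from $p$ contain at least
$$\frac n2-2m_1-|L|-6\geqslant0.49n$$
vertices homogeneous to $p$. Suppose that a block contains $j$ of them. They fall into two classes, according as they are adjacent to both vertices of $p$ or to neither, and every pair inside a class is homogeneous to $p$. So the block contains at least $j-2$ pairs homogeneous to $p$, and each of these belongs to $N$ with probability $1/5$. There are at most $n/6$ blocks. Therefore, the expected number of pairs of $N$ which are homogeneous to $p$ and lie in blocks disjoint from $p$ is at least
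$$\frac15\Big(0.49n-\frac n3\Big)>0.031n.$$
The blocks contribute independently, each at most $3$. By Lemma \ref{hoef}, this number is less than $n/40$ with probability at most $\exp(-10^{-5}n)$. There are fewer than $n^2$ choices of $p$, so a suitable splitting exists.

\step{4} The partition $\mathcal P(M_2)$ can be reached from $\mathcal P(M)$ through partitions of width at most $n/2-b$.

As long as only pairs of $M_2$ are merged, every singleton has red degree at most
\begin{equation}\label{single}
|M_2|=\frac{n-|L|}{2}\leqslant\frac n2-b.
\end{equation}
So, by Step 1, we can reach $\mathcal P(M_1)$. By Steps 1, 2, 3, and Lemma \ref{margin}\,(i), every $p\in M_2$ satisfies
\begin{equation}\label{ends}
\mu_{M_1}(p)\geqslant2b\quad\text{and}\quad\mu_{M_2}(p)\geqslant\frac n{40}-\frac{|L|}{2}\geqslant\frac n{50}.
\end{equation}
Let $q_1,\ldots,q_r$ be a uniformly random ordering of $N$, and put $M^t=M_1\cup\{q_1,\ldots,q_t\}$. It suffices to show that, with positive probability, $\mu_{M^t}(p)\geqslant b$ for all $t\in\{1,\ldots,r\}$ and all $p\in M^t$.

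Fix $t$. If $p$ is a given pair of $M_1$, let $(t',r')=(t,r)$. If $p=q_i$ for a given $i\leqslant t$, condition on the value of $q_i$ and let $(t',r')=(t-1,r-1)$. In both cases, Lemma \ref{margin}\,(ii) shows that $\mu_{M^t}(p)-\mu_{M_1}(p)$ is the sum of $t'$ numbers drawn without replacement from the list of the $r'$ numbers $\delta(p,q)$, $q\in N\setminus\{p\}$. The sum of the whole list is $\mu_{M_2}(p)-\mu_{M_1}(p)$. Let $\lambda=t'/r'$, so that $2t'/n\leqslant\lambda\leqslant1$. By (\ref{ends}),
$$\mathbb E\,\mu_{M^t}(p)=(1-\lambda)\mu_{M_1}(p)+\lambda\mu_{M_2}(p)\geqslant2b+\frac{\lambda n}{100}\geqslant2b+\frac{t'}{50}.$$
The event $\mu_{M^t}(p)<b$ is impossible if $t'=0$. Otherwise, by Lemma \ref{hoef}, its probability is at most
$$\exp\left(-\frac{(b+t'/50)^2}{2t'}\right)\leqslant\exp\left(-\frac b{50}-\frac{t-1}{5000}\right).$$
For each $t$ there are $m_1+t$ such events. Their total probability is at most
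$$e^{-b/50}\sum_{t\geqslant1}(m_1+t)\,e^{-(t-1)/5000}=O\big(me^{-b/50}\big),$$
which is less than $1$ when $m_0$ is large.

\step{5} The partition $\mathcal P(M_2)$ is $(n/2-b)$-contractible.

For $p\in M_2$, let $H(p)$ be the set of all $(q,\sigma)\in N\times\{-1,1\}$ such that $q\neq p$ and $a_{xy}=\sigma$ for all $x\in p$ and $y\in q$. These are subsets of a set of size at most $n$, and $|H(p)|\geqslant n/40$ by Step 3. For any $80$ pairs of $M_2$, the sizes of their sets add up to at least $2n$, so the sizes of the $\binom{80}{2}=3160$ pairwise intersections add up to at least $n$. Thus the union of some two of the $80$ pairs is homogeneous to at least $n/3160$ pairs of $N$.

Let $f=\lceil\eta n\rceil$. We choose $f$ disjoint unions of this kind greedily, and we form them one after another. At every stage, each part which is not a singleton is homogeneous to at least $n/3160-2f$ other parts. Its red degree is therefore at most
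$$\frac{n+|L|}{2}-\frac n{3160}+2f\leqslant\frac n2-\eta n\leqslant\frac n2-b.$$
The bound (\ref{single}) still applies to the singletons. After these $f$ contractions, the number of parts is $(n+|L|)/2-f\leqslant n/2-b$, and the remaining contractions may be made arbitrarily.
\end{proof}

It remains to find the initial pairing. Let $k(G)$ be the largest integer $k$ with $0\leqslant k\leqslant10^{-6}n$ for which there are $k$ disjoint pairs $p$ with $\mu(p)\geqslant2k$. From now on, $m_0$ is the constant of Theorem \ref{extend}.

\begin{lem}\label{index}
For $k=k(G)$, the following statements are true.
\begin{itemize}
\item[{\rm (i)}] There is a set $X$ of at most $2k$ vertices such that $\mu(p)\leqslant10^6(k+1)$ for every pair $p$ disjoint from $X$.
\item[{\rm (ii)}] $\sd(G)\geqslant n/2-2\cdot10^6(k+1)$.
\item[{\rm (iii)}] If $k\geqslant m_0$, then $\tww(G)\leqslant n/2-10^{-7}k$.
\end{itemize}
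\end{lem}

\begin{proof}
If $k+1>10^{-6}n$, then (i) holds with $X=\varnothing$. Otherwise, a maximal family of disjoint pairs $p$ with $\mu(p)\geqslant2k+2$ has at most $k$ members, and we let $X$ be its union. For (ii), note that every pair $p$ disjoint from $X$ satisfies
$$|\Delta_{G-X}(p)|\geqslant\frac n2-1-10^6(k+1)-2k.$$
For (iii), merge the $k$ pairs from the definition of $k(G)$ in any order. By Lemma \ref{margin}\,(ii), their margins never fall below $k$, and the singletons have red degree at most $k$. By (i), Theorem \ref{extend} applies to the resulting pairing.
\end{proof}

We can now answer Problem \ref{problem} for large orders.

\begin{thm}\label{main}
There is a constant $n_0$ such that the following holds for every graph $G$ of order $n\geqslant n_0$. If $G$ is a conference graph, then $\tww(G)=(n-1)/2$. Otherwise, $\tww(G)\leqslant n/2-1$.
\end{thm}

\begin{proof}
Let $\theta=-1/2$ if $G$ is a conference graph, and $\theta=0$ otherwise. By (\ref{lower}) and Lemma \ref{conf}, it is enough to prove that $\tww(G)\leqslant n/2-1-\theta$. If $k(G)\geqslant m_0$, this follows from Lemma \ref{index}\,(iii). So assume that $k(G)<m_0$, and define the absolute constants
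$$m=m_0,\qquad D=10^6m,\qquad\gamma=10^{-5}/D.$$
By Lemma \ref{index}\,(i), there is a set $X$ with $|X|\leqslant2m$ such that $\mu(p)\leqslant D$ for every pair $p$ in $U=V\setminus X$.

By (\ref{sum}), we have $\sum_{p\subseteq U}\mu(p)\geqslant-n^2/4$. Since $|\mu(p)|\leqslant2D-\mu(p)$ for $p\subseteq U$, it follows that $\sum_{p\subseteq U}|\mu(p)|=O(n^2)$. Only $O(n)$ pairs meet $X$, and $|\langle a_x,a_y\rangle|\leqslant n$ for all $x,y$. Hence (\ref{mu}) gives
$$\|A\|^4\leqslant\mathrm{tr}(A^4)=\sum_{x,y\in V}\langle a_x,a_y\rangle^2=O(n^3).$$
Thus, if $n_0$ is large, Lemma \ref{count} applies with our $\gamma$ and every $\ell\leqslant m$.

We shall find disjoint pairs $p_1,\ldots,p_m$ such that the pairings $M^t=\{p_1,\ldots,p_t\}$ satisfy
\begin{equation}\label{start}
\mu_{M^t}(p_i)\geqslant\max\Big\{\theta,\,t-\frac32\Big\}\qquad\text{for }1\leqslant i\leqslant t\leqslant m.
\end{equation}
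This will finish the proof. Indeed, each $\mathcal P(M^t)$ then has width at most $n/2-1-\theta$, and $\mathcal P(M^m)$ is $(n/2-1)$-contractible by Theorem \ref{extend}. We distinguish two cases.

\case{1} At least $\gamma n^2$ pairs $p$ satisfy $\mu(p)\geqslant\theta$.

Apply Lemma \ref{count} to these pairs with $\ell=m$. By Lemma \ref{margin}\,(ii), the resulting pairs satisfy $\mu_{M^t}(p_i)\geqslant\theta+t-1$ for $i\leqslant t$, and (\ref{start}) follows.

\case{2} Fewer than $\gamma n^2$ pairs $p$ satisfy $\mu(p)\geqslant\theta$.

By Lemma \ref{conf}, $G$ is not a conference graph. So $\theta=0$, and there is a pair $p_1=\{u,v\}$ with $\mu(p_1)\geqslant0$. Put $r_w=\sum_{x\in U}a_{xw}$ for $w\in V$, and let $\nu$ be the number of pairs $p\subseteq U$ with $\mu(p)\leqslant-1$. From (\ref{sum}) we obtain
$$\sum_{w\in V}r_w^2+2\nu\leqslant2mn+(4D+2)\gamma n^2\leqslant10^{-4}n^2.$$
Hence $\nu\leqslant10^{-4}n^2$, and $|r_w|\leqslant n/100$ for every $w\in V$.

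Divide $U\setminus p_1$ into four sets $U_{++},U_{+-},U_{-+},U_{--}$ according to the signs of $a_{ux}$ and $a_{vx}$. The numbers $r_u+r_v$ and $r_u-r_v$ differ by at most $2$ from $2(|U_{++}|-|U_{--}|)$ and $2(|U_{+-}|-|U_{-+}|)$, respectively. So both of these differences of sizes are at most $n/100+1$ in absolute value. Let
$$(Y,Z)=\left\{\begin{array}{ll}
(U_{+-},U_{-+})&\text{if }|\Delta(p_1)|\geqslant n/4,\\
(U_{++},U_{--})&\text{if }|\Delta(p_1)|<n/4.
\end{array}\right.$$
In either event $|Y|+|Z|\geqslant n/4-2m$, and therefore $|Y|,|Z|\geqslant n/10$.

Let $\mathcal F$ consist of the pairs $q$ with $\mu(q)\geqslant-1/2$ which have one vertex in $Y$ and one in $Z$. Then $|\mathcal F|\geqslant n^2/100-\nu\geqslant\gamma n^2$, and $p_1\subseteq\Delta(q)$ for every $q\in\mathcal F$. Let $p_2,\ldots,p_m\in\mathcal F$ be given by Lemma \ref{count} with $\ell=m-1$. For $2\leqslant i\leqslant t$, Lemma \ref{margin}\,(ii) yields
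$$\mu_{M^t}(p_i)=\mu(p_i)+t-1\geqslant t-\frac32>0.$$
Finally, consider $p_1$. If $|\Delta(p_1)|\geqslant n/4$, then $Y\cup Z\subseteq\Delta(p_1)$, and so $\mu_{M^t}(p_1)\geqslant t-1$. If $|\Delta(p_1)|<n/4$, then $\mu(p_1)>n/4-1$, and so $\mu_{M^t}(p_1)\geqslant n/4-t\geqslant t$. This proves (\ref{start}).
\end{proof}

Theorem \ref{main} gives the exact maximum for infinitely many orders in each residue class modulo $4$, since there is a Paley graph of order $q$ for every prime power $q\equiv1\pmod4$.

\begin{cor}
Let $q$ be the order of a conference graph, and let $n\geqslant n_0$ satisfy $|n-q|\leqslant2$. The largest twin-width of a graph of order $n$ is $(n-1)/2$ if $n=q$, and is $\lfloor n/2\rfloor-1$ otherwise.
\end{cor}

\begin{proof}
The order of a conference graph is congruent to $1$ modulo $4$, so the upper bounds follow from Theorem \ref{main}. Take a conference graph of order $q$. If $n\geqslant q$, adding $n-q$ isolated vertices gives a graph $G$ with $\sd(G)\geqslant(q-1)/2$. If $n<q$, deleting $q-n$ vertices gives a graph $G$ with $\sd(G)\geqslant(q-1)/2-(q-n)$. By (\ref{lower}), these graphs attain the stated values.
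\end{proof}

We close by showing that the twin-width can be near $n/2$ only when the elementary lower bound (\ref{lower}) is near $n/2$.

\begin{thm}\label{stab}
There is a constant $c>0$ such that every graph $G$ of order $n\geqslant n_0$ satisfies
$$c\Big(\frac n2-\sd(G)\Big)\leqslant\frac n2-\tww(G)\leqslant\frac n2-\sd(G).$$
\end{thm}

\begin{proof}
Let $k=k(G)$. We have
$$\frac{k+1}{2m_0}\leqslant\frac n2-\tww(G)\leqslant\frac n2-\sd(G)\leqslant2\cdot10^6(k+1).$$
Here the first inequality follows from Theorem \ref{main} if $k<m_0$, and from Lemma \ref{index}\,(iii) and $m_0\geqslant10^7$ if $k\geqslant m_0$. The other two are (\ref{lower}) and Lemma \ref{index}\,(ii). So we may take $c=(4\cdot10^6m_0)^{-1}$.
\end{proof}

The number $k(G)$ can be found by solving at most $n$ maximum matching problems. Hence the last proof also shows that, for $n\geqslant n_0$, the difference $n/2-\tww(G)$ can be approximated within a constant factor in polynomial time.

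\begin{thebibliography}{99}

\bibitem{achko} J. Ahn, D. Chakraborti, K. Hendrey, D. Kim, and S. Oum, Twin-width of random graphs, {\sl Random Structures Algorithms} 65 (2024), 794--831.

\bibitem{ahko} J. Ahn, K. Hendrey, D. Kim, and S. Oum, Bounds for the twin-width of graphs, {\sl SIAM J. Discrete Math.} 36 (2022), 2352--2366.

\bibitem{aal} B. Alecu, A. Atminas, and V. Lozin, Graph functionality, {\sl J. Combin. Theory Ser. B} 147 (2021), 139--158.

\bibitem{bbd} P. Berg\'e, \'E. Bonnet, and H. D\'epr\'es, Deciding twin-width at most 4 is NP-complete, in: {\sl Proceedings of ICALP 2022}, LIPIcs 229, Article 18.

\bibitem{bktw} \'E. Bonnet, E.J. Kim, S. Thomass\'e, and R. Watrigant, Twin-width I: tractable FO model checking, {\sl J. ACM} 69 (2022), Article 3.

\bibitem{cgw} F.R.K. Chung, R.L. Graham, and R.M. Wilson, Quasi-random graphs, {\sl Combinatorica} 9 (1989), 345--362.

\bibitem{gmt} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, On order and rank of graphs, {\sl Combinatorica} 35 (2015), 655--668.

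\bibitem{hirv} I. Heinrich, F. Ihringer, S. Ra{\ss}mann, and L. Volk, On the twin-width of near-regular graphs, preprint, 2025.

\bibitem{hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\sl J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{kl} A. Kotlov and L. Lov\'asz, The rank and size of graphs, {\sl J. Graph Theory} 23 (1996), 185--189.

\bibitem{ran} R.A. Rankin, The closest packing of spherical caps in $n$ dimensions, {\sl Proc. Glasgow Math. Assoc.} 2 (1955), 139--144.

\bibitem{ss} A. Schidler and S. Szeider, A SAT approach to twin-width, in: {\sl Proceedings of ALENEX 2022}, SIAM, 67--77.

\end{thebibliography}

\end{document}
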